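\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathfrak X}
\newcommand{\HH}{\mathscr H}
\newcommand{\WW}{\mathbf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Contact Interactions in Two-dimensional Many-Body Systems:\\
Universality Beyond Weak Coupling and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Schr\"odinger operators for $N$ particles in $\R^2$ with general pair potentials of range $\eps$ converge in norm resolvent sense to the TMS Hamiltonian, provided that the two-body binding energies converge and a nearly necessary stability condition holds. For a common pair potential of fixed shape, either this convergence takes place or the ground state energy diverges. For sufficiently decaying potentials we find the exact rate: it is $\eps$ in the usual weak coupling limit and $\eps|\ln\eps|$ at a zero-energy resonance.
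\end{abstract}

\section{Introduction}\label{sec1}

Particles in the plane with forces of very short range are expected to be described by one number per pair, the two-body binding energy, whatever the shape and strength of the forces. The corresponding zero-range model is the TMS Hamiltonian of Dell'Antonio, Figari and Teta \cite{DFT}. Griesemer and Hofacker \cite{GH} derived it, in norm resolvent sense, from fixed potentials with coupling constants of order $1/|\ln\eps|$, where $\eps$ is the range. Here we remove the restriction to weak coupling, identify the obstruction that appears at strong coupling, and determine the rate of convergence.

Fix $N\ge2$, masses $m_1,\dots,m_N>0$, and exponents $p\in(1,2]$, $s\in(0,1]$. Let $\VV$ be the space of real functions $W$ on $\R^2$ with
\[
 \|W\|_\VV:=\|W\|_{L^p}+\|\br r^{2s}W\|_{L^1}<\infty,\qquad \br r=(1+|r|^2)^{1/2}.
\]
If $s>1/2$, we require in addition that $W$ be even. Let $\II$ be the set of pairs $\sigma=(i,j)$, $i<j$, with relative positions $r_\sigma=x_j-x_i$ and reduced masses $\mu_\sigma$. Given potentials $\WW_\eps=(W_{\sigma,\eps})_{\sigma\in\II}$ in $\VV$, we study the form sum
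\begin{equation}\label{Heps}
 H_\eps=H_0+\sum_{\sigma\in\II}U_\sigma,\qquad H_0=-\sum_{i=1}^N\frac{\Delta_{x_i}}{m_i},\qquad
 U_\sigma=\frac1{\mu_\sigma\eps^2}W_{\sigma,\eps}(r_\sigma/\eps)
\end{equation}
in $\HH=L^2(\R^{2N})$ as $\eps\to0$, possibly along a sequence. The two-body and $N$-body binding energies at unit range are
\[
 b(W)=-\inf\spec(-\Delta+W),\qquad
 B(\WW)=-\inf\spec\Big(H_0+\sum_\sigma\mu_\sigma^{-1}W_\sigma(r_\sigma)\Big).
\]
By scaling, $\Sigma_\eps:=\inf\spec H_\eps=-\eps^{-2}B(\WW_\eps)$. The dependence of the potentials on $\eps$ is arbitrary, subject to
\begin{equation}\label{A}
 \sup_\eps\|W_{\sigma,\eps}\|_\VV<\infty,\qquad
 E_{\sigma,\eps}:=\frac{b(W_{\sigma,\eps})}{\mu_\sigma\eps^2}\longrightarrow E_\sigma\in[0,\infty)\qquad(\sigma\in\II).
\end{equation}
We put $\JJ=\{\sigma\mid E_\sigma>0\}$. We call $H_\eps$ \emph{stable of order} $\alpha>0$ if there is a constant $C$ such that, for small $\eps$,
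\begin{equation}\label{S}
 H_\eps\ge\eps^\alpha H_0-C .
\end{equation}

We now recall the limit operator. Let $X_\sigma\in\R^{2N-2}$ consist of the center of mass of the pair $\sigma$ and the positions of the other particles, and let $\XX_\sigma=L^2(dX_\sigma)$. Then $H_0=-\Delta_{r_\sigma}/\mu_\sigma+H'_\sigma$, where $H'_\sigma$ acts in $\XX_\sigma$. Let $T_\sigma$ be the trace on $\{r_\sigma=0\}$, and let $R_0=(H_0+z)^{-1}$ and $G_\sigma=T_\sigma R_0$. By \cite[Theorem 1.1 and Section 5]{GH}, there is a semibounded self-adjoint operator $H$ such that, for large $z$,
\begin{equation}\label{TMS}
\begin{gathered}
 (H+z)^{-1}=R_0+\sum_{\sigma,\nu\in\JJ}G_\sigma^*(\Theta^{-1})_{\sigma\nu}G_\nu,\\
 \Theta_{\sigma\sigma}=\frac{\mu_\sigma}{4\pi}\ln\frac{H'_\sigma+z}{E_\sigma},\qquad
 \Theta_{\sigma\nu}=-T_\sigma G_\nu^*\quad(\sigma\ne\nu).
\end{gathered}
\end{equation}
This is the TMS Hamiltonian with two-body binding energies $E_\sigma$; the parameters of \cite{GH} are $\beta_\sigma=-\pi\ln E_\sigma$. Let $\Sigma=\inf\spec H$. We measure the mismatch of the two-body data by
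\[
 \delta_\eps=\sum_{\sigma\in\JJ}|E_{\sigma,\eps}-E_\sigma|+\sum_{\sigma\notin\JJ}\Big(\frac1{|\ln\eps|}+\frac1{|\ln E_{\sigma,\eps}|}\Big),\qquad \frac1{|\ln0|}:=0 .
\]
It vanishes if the potentials are tuned so that $E_{\sigma,\eps}=E_\sigma>0$ for all pairs.

\begin{theorem}\label{theo1}
Assume \eqref{A}, and let $H_\eps$ be stable of some order $\alpha<2s$. Then $H_\eps\to H$ in norm resolvent sense. For $z>-\Sigma$, $0<\beta<2s-\alpha$ and small $\eps$,
\begin{align}
 \|(H_\eps+z)^{-1}-(H+z)^{-1}\|&\le C\big(\delta_\eps+\eps|\ln\eps|+\eps^\beta\big),\label{rate1}\\
 |\Sigma_\eps-\Sigma|&\le C\big(\delta_\eps+\eps^\beta\big).\label{rate2}
\end{align}
Suppose, moreover, that $2s-\alpha>1$, that $W_{\sigma,\eps}=g_{\sigma,\eps}V_\sigma$ with fixed $V_\sigma\in\VV$, and that $E_{\sigma,\eps}=E_\sigma>0$ for all $\sigma$. Then, with $g_\eps=\max_\sigma|g_{\sigma,\eps}|$ and constants $c,C>0$,
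\begin{equation}\label{rate3}
 c\,g_\eps\,\eps|\ln\eps|\le\|(H_\eps+z)^{-1}-(H+z)^{-1}\|\le C\,g_\eps\,\eps|\ln\eps| .
\end{equation}
\end{theorem}

The next theorem gives two criteria for stability. Let $m_-$ and $m_+$ be the smallest and the largest mass. We call $\WW\in\VV^\II$ \emph{soft} if
\begin{equation}\label{soft}
 \liminf_{\tau\downarrow0}\tau^{-\gamma}B\big((1+\tau)\WW\big)=0\qquad\text{for some }\gamma>1/s .
\end{equation}

\begin{theorem}\label{theo2}
Assume \eqref{A}. Then $H_\eps$ is stable of every order $\alpha>0$ in each of the following cases:
\begin{enumerate}
\item[(a)] The repulsive parts satisfy $\displaystyle\limsup_{\eps\to0}\int(W_{\sigma,\eps})_+<\frac{\pi}{16N}\sqrt{m_-/m_+}$ for all $\sigma$.
\item[(b)] $\WW_\eps$ converges in $L^1$ to a soft $\WW$.
\end{enumerate}
\end{theorem}

For a common pair potential the second criterion is also necessary. Let $V\in\VV$ have a non-zero negative part, and let $g_0=\max\{g\ge0\mid b(gV)=0\}$ be the two-body threshold.

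\begin{theorem}\label{theo3}
Let the masses be equal, and let $W_{\sigma,\eps}=g_\eps V$ for all pairs, where $g_\eps>0$ is such that $\eps^{-2}b(g_\eps V)$ has a limit in $(0,\infty)$. Then exactly one of the following holds:
\begin{enumerate}
\item[(i)] $(g_0V)_{\sigma\in\II}$ is soft, $H_\eps$ is stable of every order, and $H_\eps\to H$ in norm resolvent sense.
\item[(ii)] $(g_0V)_{\sigma\in\II}$ is not soft, and $\Sigma_\eps\le-\eps^{-2}|\ln\eps|^{-3/s}$ for all small $\eps$.
\end{enumerate}
In particular, $H_\eps\to H$ in norm resolvent sense if and only if $\Sigma_\eps$ stays bounded. If $\int V\le0$, then (i) holds for all $N$.
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}
\item In our conventions, \cite{GH} treats $W_{\sigma,\eps}=g_{\sigma,\eps}V_\sigma$ with fixed even $V_\sigma$, $p=2$, and
\begin{equation}\label{GHg}
 1/g_{\sigma,\eps}=a_\sigma|\ln\eps|+a'_\sigma+o(1),\qquad a_\sigma>0,\qquad 2\pi a_\sigma\ge-\textstyle\int V_\sigma .
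\end{equation}
These potentials satisfy \eqref{A}, as we check at the end of Section \ref{sec3}, and they satisfy both conditions of Theorem \ref{theo2}, because they tend to zero.
\item Let $s>1/2$ and let the binding energy be tuned exactly in case (i) of Theorem \ref{theo3}. By \eqref{rate3} and the end of Section \ref{sec3}, the resolvent difference has the exact order
\[
 \eps\ \text{ if }\textstyle\int V<0,\qquad \eps|\ln\eps|^{1/2}\ \text{ if }\int V=0,\qquad \eps|\ln\eps|\ \text{ if }\int V>0 .
\]
The last case is that of a zero-energy resonance, $g_0>0$.
\item Stability of order $2$ is necessary for the conclusion of Theorem \ref{theo1}, but it is not sufficient, even for smooth potentials of compact support. Thus for $s=1$ the range $\alpha<2$ is optimal. The order $1/N$ in Theorem \ref{theo2}(a) is optimal too, and both cases of Theorem \ref{theo3} occur with $g_0>0$. See Section \ref{sec6.4}.
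\item Hard cores are not covered. We also make no claim about strong resolvent convergence when $\Sigma_\eps\to-\infty$.
\end{enumerate}

To our knowledge, norm resolvent convergence for $N\ge3$ was previously known only for the couplings \eqref{GHg}, and without a power rate; see \cite{GH} and also the thesis \cite{Hof}. Strong convergence is proved for momentum cutoffs in \cite{DFT,DR} and for weakly coupled potentials in \cite{GQT,ST}, and pointwise convergence of the semigroups in \cite{Chen}. Drillick, Hou and Parekh \cite{DHP} prove a related universality theorem for linear stochastic flows, whose moments converge to those of the critical stochastic heat flow. The one-body problem is treated in \cite{AGHH}, and for general families of potentials in three dimensions in \cite{BHS}. Rates for the Bose gas in one dimension are given in \cite{GHL}.

Frank and Seiringer \cite{FS} recently determined the exponential growth rate in $N$ of the TMS ground state energy; see also \cite{LW}. They also deduce from \cite{GH} that, for $\int V<0$, the ratio of the $N$-body to the two-body binding energy of $gV$ tends to the TMS value as $g\downarrow0$. Theorem \ref{theo3} and \eqref{rate2} extend this to every $V\in\VV$ that can bind: as $g\downarrow g_0$, the ratio either diverges or tends to the TMS value, with an error $O(b(gV)^t)$ for all $t<s$. For three particles, both the universal ratio and binding without a bound pair were observed numerically in \cite{NFJ}.

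The proof in \cite{GH} inverts the Birman--Schwinger matrix of $H_\eps$. We instead construct approximate solutions of $(H_\eps+z)\psi=v$, as outlined in Section \ref{sec2}. Section \ref{sec3} treats the two-body problem, and Section \ref{sec4} gives an expansion of the resolvent. Theorem \ref{theo1} is proved in Section \ref{sec5}, and Theorems \ref{theo2} and \ref{theo3} in Section \ref{sec6}. An appendix collects elementary facts on logarithmic potentials.

A norm without index is an $L^2$-norm or an operator norm. $\VV_M$ is the closed ball of radius $M$ in $\VV$, and $b(\WW)=\max_\sigma b(W_\sigma)$. Constants $c,C>0$ do not depend on $\eps$, nor on $W$ when $W$ ranges over $\VV_M$.

\section{Auxiliary operators and outline of the argument}\label{sec2}

Let $k=(k_1,\dots,k_N)$ be conjugate to $(x_1,\dots,x_N)$, and let $(k_\sigma,P_\sigma)$ be conjugate to $(r_\sigma,X_\sigma)$. For $z\ge1$ define $\omega\ge\omega_\sigma\ge1$ by
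\[
 \omega^2=z+\sum_ik_i^2/m_i=k_\sigma^2/\mu_\sigma+\omega_\sigma^2 .
\]
Then $\omega_\sigma^2$ is the symbol of $H'_\sigma+z$ and depends on $P_\sigma$ only. On $\XX_\sigma$ we use the norms $\|\xi\|_t=\|\omega_\sigma^t\hat\xi\|$, and likewise on $\XX=\bigoplus_{\sigma\in\II}\XX_\sigma$. Integration over $k_\sigma$ gives
\begin{equation}\label{GG}
 G_\sigma G_\sigma^*=\frac{\mu_\sigma}{4\pi}\,\omega_\sigma^{-2}.
\end{equation}
Hence $G=(G_\sigma)_{\sigma\in\II}$ satisfies $\|Gv\|_1\le C\|v\|$. Let $S_{\sigma\sigma}=0$ and $S_{\sigma\nu}=T_\sigma G_\nu^*$ for $\sigma\neq\nu$, that is,
\[
 \br{\zeta,S_{\sigma\nu}\xi}=\frac1{4\pi^2}\int\omega^{-2}\,\overline{\hat\zeta(P_\sigma)}\,\hat\xi(P_\nu)\,dk .
\]
The following lemma is a weighted form of the Schur test in \cite[Lemma 3.1]{DFT} and \cite[Lemma 4.6]{GH}.

\begin{lemma}\label{lm2.1}
For $\sigma\ne\nu$ and $0\le t<1$ there is a constant $C$, independent of $z\ge1$, such that
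\begin{align}
 \int\omega^{2t-2}|\hat\zeta(P_\sigma)||\hat\xi(P_\nu)|\,dk&\le C\|\zeta\|_t\|\xi\|_t,\label{schur1}\\
 \int\omega^{t-2}|\hat\zeta(P_\sigma)||\hat\xi(P_\nu)|\,dk&\le C\|\zeta\|\,\|\xi\|_t.\label{schur2}
\end{align}
In particular, $\|S\xi\|_t\le C\|\xi\|_t$.
\end{lemma}

\begin{proof}
Let $\tilde k=(k_i/\sqrt{m_i})_i\in\R^N\otimes\R^2$. Then $k_\sigma/\sqrt{\mu_\sigma}$ and $k_\nu/\sqrt{\mu_\nu}$ are the components of $\tilde k$ along two non-parallel unit vectors in $\R^N$. In the plane spanned by these vectors, let $u,u'\in\R^2$ be the components of $\tilde k$ perpendicular to the first and to the second one, respectively. Let $u''$ be the component perpendicular to the plane. Then $(u,u',u'')$ are linear coordinates for $k$, $(u,u'')$ are linear coordinates for $P_\sigma$, and $(u',u'')$ for $P_\nu$. Moreover, $\omega_\sigma^2=z+|u|^2+|u''|^2$ and $\omega_\nu^2=z+|u'|^2+|u''|^2$.

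For \eqref{schur1} it therefore suffices to bound the kernel $\Gamma(u,u')=(\omega_\sigma\omega_\nu)^{-t}\max(\omega_\sigma,\omega_\nu)^{2t-2}$ on $L^2(\R^2)$, uniformly in $u''$ and $z$. This follows from the Schur test, since
\[
 \int\Gamma(u,u')\,\frac{du'}{\omega_\nu}\le2\pi\int_0^\infty(\omega_\sigma x)^{-t}\max(\omega_\sigma,x)^{2t-2}\,dx=\frac{4\pi}{1-t}\,\frac1{\omega_\sigma}.
\]
Now \eqref{schur2} follows from $\omega^{t-2}\le\omega^{2t-2}\omega_\sigma^{-t}$, and the last claim from $\omega_\sigma^t\omega^{-2}\le\omega^{t-2}$.
\end{proof}

Let $D$ be the diagonal operator in $\XX$ with $D_\sigma=\Theta_{\sigma\sigma}^{-1}$ for $\sigma\in\JJ$ and $D_\sigma=0$ otherwise. Since $\|D\|=O(1/\ln z)$, formula \eqref{TMS} reads, for large $z$,
\begin{equation}\label{R}
 R:=(H+z)^{-1}=R_0+G^*D(1-SD)^{-1}G .
\end{equation}
Thus $Rv$ is $R_0v$ plus the potential of charges that sit on the collision planes. We spread each charge in the transverse direction, with the profile $-Wf$, where $f$ solves the two-body equation at zero energy. The resulting function solves $(H_\eps+z)\psi=v$ up to a residual of size nearly $\eps^s$ in $H^{-1}$. This residual enters $\br{v,(H_\eps+z)^{-1}v}$ quadratically, and \eqref{S} bounds its contribution by nearly $\eps^{2s-\alpha}$.

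We will also use the following consequence of the H\"older and Sobolev inequalities in $\R^2$:
\begin{equation}\label{Sob}
 \int|W(r_\sigma)||\psi|^2\,dx\le C_q\|W\|_{L^q(\R^2)}\|\psi\|_{H^1}^2,\qquad q>1 .
\end{equation}
By scaling, the potentials in $\VV_M$ are infinitesimally form-bounded, uniformly on $\VV_M$. Hence $b$ and $B$ are Lipschitz continuous on bounded subsets of $\VV$ in the $L^q$-norm for $1<q\le p$, and by interpolation they are continuous there in the $L^1$-norm. The functions $g\mapsto b(gW)$ and $g\mapsto B(g\WW)$ are non-negative and convex, and they vanish at $0$. So they are non-decreasing for $g\ge0$.

\section{The two-body problem near zero energy}\label{sec3}

Let $\Phi(r)=-\frac1{2\pi}\ln|r|$, and let $\Phi_\lambda$ be the Green's function of $-\Delta+\lambda$ in $\R^2$. With Euler's constant $\gamma_E$,
\begin{equation}\label{Green}
 \Phi_\lambda=\Phi+L(\lambda)+\chi_\lambda,\qquad L(\lambda)=\frac1{4\pi}\ln\frac{4e^{-2\gamma_E}}\lambda,\qquad
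 |\chi_\lambda(r)|\le C_\tau(\sqrt\lambda|r|)^\tau
\end{equation}
for all $\lambda>0$, $r\neq0$ and $0<\tau<2$; see the proof of \cite[Lemma 4.1]{GH}. Let $Y$ be the Banach space of real continuous functions with $\|f\|_Y=\sup\br r^{-s}|f(r)|<\infty$. The properties of the map $f\mapsto\Phi*(Wf)$ on $Y$ are listed in Lemma \ref{lmA}. In this section $M$ is fixed.

\begin{lemma}\label{lm3.1}
If $W\in\VV_M$ and $b(W)$ is sufficiently small, depending on $M$, then
\[
 \|f\|_Y\le C\Big(\|f+\Phi*(Wf)\|_Y+\Big|\int Wf\Big|\Big),\qquad f\in Y .
\]
\end{lemma}

\begin{proof}
Otherwise there are $W_n\in\VV_M$ and $f_n$ with $b(W_n)\to0$ and $\|f_n\|_Y=1$, for which the bracket tends to zero. By Lemma \ref{lmA} we may assume that $f_n\to f$ in $Y$ and $W_n\to W\in\VV_M$ weakly in $L^p$. The form $\mathfrak q$ of $-\Delta+W$ is non-negative. The moment bound controls the tails of the integrals, so $f=-\Phi*(Wf)$ and $\int Wf=0$. Hence $f\ne0$ solves $-\Delta f+Wf=0$, and $f=O(|r|^{-s/2})$ by Lemma \ref{lmA}.

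Let $\vartheta_\rho=\vartheta(\cdot/\rho)$, where $\vartheta\in C_c^\infty$, $0\le\vartheta\le1$, and $\vartheta=1$ near $0$. Then
\[
 \mathfrak q(\vartheta_\rho|f|)=\mathfrak q(\vartheta_\rho f)=\int|\nabla\vartheta_\rho|^2f^2\to0\qquad(\rho\to\infty).
\]
By the Cauchy--Schwarz inequality for $\mathfrak q$, the function $|f|$ is a weak solution as well. We test its equation with $\vartheta_\rho^2/(|f|+\delta)$, $\delta>0$. For $u=\ln(1+|f|/\delta)$ this gives $\|\vartheta_\rho\nabla u\|^2\le2\|W\|_{L^1}+4\|\nabla\vartheta\|^2$. So $\|\nabla u\|\le C$ uniformly in $\delta$, and the circular means of $u$ obey
\[
 |\bar u(\rho)-\bar u(\rho_0)|\le C\sqrt{\ln(\rho/\rho_0)},\qquad \rho>\rho_0 .
\]
Fix a circle $|r|=\rho_0$ on which $f\not\equiv0$, and take $\delta=\rho^{-s/2}$. Then $\bar u(\rho)\le C$, whereas $\bar u(\rho_0)\ge c\ln\rho$ for large $\rho$. This is a contradiction.
\end{proof}

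Let $W$ be as in the lemma. The map $(f,\kappa)\mapsto f+\Phi*(Wf)-\kappa$ from $Y\oplus\R$ to $Y$ is Fredholm of index one. So there is $f\neq0$ with
\begin{equation}\label{zero}
 f=\kappa+\Phi*\varrho,\qquad\varrho:=-Wf,\qquad Q:=\int\varrho .
\end{equation}
By Lemma \ref{lm3.1}, $\|f\|_Y\le C(|\kappa|+|Q|)$. We fix such an $f$ with $\kappa^2+Q^2=1$. If $W$ is even, then the lemma applied to $f-f(-\,\cdot)$ shows that $f$ is even. By Lemma \ref{lmA}, $|f|\le C\ln(2+|r|)$. Hence, for $0<t<s$ and $F(k):=\int e^{-ikr}\varrho(r)\,dr$,
\begin{equation}\label{F}
 \int\br r^{2t}|\varrho|\le C_t,\qquad |F(k)-Q|\le C_t\min(1,|k|^{2t})\le C_t|k|^t .
\end{equation}
Evenness is used only here, for $t>1/2$. We define $\theta$ and $b_*=b_*(W)$ by
\begin{equation}\label{theta}
 \theta(\lambda):=\kappa-QL(\lambda)=\frac Q{4\pi}\ln\frac\lambda{b_*}.
\end{equation}
If $Q=0$, we use only the first expression and set $b_*=0$. In terms of the scattering length $a$ of $W$, $b_*=4e^{-2\gamma_E}a^{-2}$. The normalization implies
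\begin{equation}\label{norm}
 1\le|\theta(\lambda)|+(1+|L(\lambda)|)\,|Q| .
\end{equation}

The next lemma gives versions, uniform in $W$, of threshold estimates of the kind found in \cite{Simon,KS}.

\begin{lemma}\label{lm3.2}
There are $\lambda_0,c_0\in(0,1)$ such that the following holds for all $W\in\VV_M$ with $b:=b(W)\le\lambda_0$.
\begin{enumerate}
\item[(i)] If $b>0$, then $b_*>0$ and $|\ln(b/b_*)|\le C_tb^t$ for all $t<s$.
\item[(ii)] If $b_*\le\lambda_0$, then $b_*\le2b$.
\item[(iii)] If $b\le\lambda\le\lambda_0$, $\lambda>0$ and $0\le\tau\le c_0/\ln^2\lambda$, then $b((1+\tau)W)\le2\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\int\varrho'=1$ and $\int\br r^s|\varrho'|\le CL(\lambda)$, with $\lambda$ small. Then $|\int e^{-ikr}\varrho'|\ge1/2$ for $k^2\le\lambda$, so
\begin{equation}\label{L2}
 \lambda\|\Phi_\lambda*\varrho'\|^2\ge c .
\end{equation}

(i) Let $\phi$ be a real ground state of $-\Delta+W$, and let $\varrho'=-W\phi$, $Q'=\int\varrho'$, $L=L(b)$. Since $\varrho'\in L^q$ for $1\le q<p$, the function $\phi=\Phi_b*\varrho'$ is bounded and continuous. By \eqref{Green} and Lemma \ref{lmA},
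\[
 \phi=LQ'+\Phi*\varrho'+h,\qquad h=\chi_b*\varrho',\qquad\|h\|_Y\le Cb^{s/2}\|\phi\|_Y .
\]
Lemma \ref{lm3.1} gives $\|\phi\|_Y\le CL|Q'|$, and we normalize so that $Q'=1$. Together with \eqref{L2}, this yields
\begin{equation}\label{HF}
 \int|W|\phi^2\le CL^2\le CL(b)^2\,b\,\|\phi\|^2 .
\end{equation}
From $0\le\Phi_b\le CL+\Phi_+$ and \eqref{A1} we also get $\|\phi\|_{L^\infty}\le CL^2$. The identity $\int\varrho\phi=\int\varrho'f$ says that $\theta(b)=\int\varrho h$. Therefore
\[
 |\theta(b)|\le C_tb^t\iint|\varrho(r)|\,|r-r'|^{2t}|\varrho'(r')|\,dr\,dr'\le C_tL^2b^t .
\]
Now \eqref{norm} gives $|Q|\ge c/L$, and \eqref{theta} gives $|\ln(b/b_*)|\le C_tL^3b^t$. The factor $L^3$ is absorbed by changing $t$.

(ii) We may assume that $\lambda:=b_*>0$. Then $\kappa=QL$ with $L=L(\lambda)$, so $\|f/Q\|_Y\le CL$. The function $\phi=\Phi_\lambda*\varrho/Q\in H^1$ equals $f/Q+h$, where $\|h\|_Y\le CL\lambda^{s/2}$. It satisfies $(-\Delta+W+\lambda)\phi=Wh$. By \eqref{L2}, for small $\lambda$,
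\[
 \br{\phi,(-\Delta+W+\lambda)\phi}=\int W\phi h\le CL^2\lambda^{s/2}\le\tfrac12\lambda\|\phi\|^2 .
\]
Hence $b\ge\lambda/2$.

(iii) Let $b'=b((1+\tau)W)\le b+C\tau$, and suppose that $b'>2\lambda$. For small $\lambda_0$, inequality \eqref{HF} applies to $(1+\tau)W\in\VV_{2M}$. Using its ground state as a trial function for $W$, we get $b\ge b'(1-C\tau\ln^2\lambda)$. For small $c_0$ this implies $b>\lambda$, a contradiction.
\end{proof}

\noindent\emph{Remark:} If $W=gV$ with $V$ fixed and $g\to0$, then iteration of \eqref{zero} gives
\begin{equation}\label{Born}
 \frac1{L(b_*)}=\frac Q\kappa=-g\int V+g^2\int V\,(\Phi*V)+O(g^3).
\end{equation}
Let $g$ satisfy \eqref{GHg}. If $2\pi a_\sigma=-\int V_\sigma$, then $L(b_*)-|\ln\eps|/2\pi$ converges, so $b/\eps^2$ has a positive limit by (i) and (ii). Otherwise $1/L(b_*)\le(2\pi-c)/|\ln\eps|$, and (i) gives $b=o(\eps^2)$. This verifies \eqref{A} in Remark 1.

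In Theorem \ref{theo3} we have $g_\eps\to g_0$ and $1/L(b_*)\sim2\pi/|\ln\eps|$. If $\int V>0$, then \eqref{Born} forces $g_0>0$. If $\int V\le0$, then $g_0=0$ (Section \ref{sec6.3}). In this case \eqref{Born} shows that $g_\eps$ has the order $|\ln\eps|^{-1}$ for $\int V<0$. For $\int V=0$ the coefficient of $g^2$ is positive, and the order is $|\ln\eps|^{-1/2}$.

\section{Expansion of $(H_\eps+z)^{-1}$}\label{sec4}

In this section and the next we assume \eqref{A} and \eqref{S}, and we put $\ell=|\ln\eps|$. Given $0<\beta<2s-\alpha$, we fix $t\in(0,s)$ with $t\ne1/2$ and $2t-\alpha>\beta$. We first choose $z$ large and then $\eps$ small. The objects of Section \ref{sec3} that belong to $W_{\sigma,\eps}$ are denoted by $f_\sigma,\varrho_\sigma,Q_\sigma,F_\sigma,\theta_\sigma$.

\subsection{The approximate solution}\label{sec4.1}

For given $\eps$, we call the pair $\sigma$ \emph{attractive} if $b_*(W_{\sigma,\eps})\le\lambda_0$ and \emph{repulsive} otherwise. Define Fourier multipliers on $\XX_\sigma$ by
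\[
 \lambda_\sigma=\mu_\sigma\eps^2\omega_\sigma^2,\qquad
 \tilde\lambda_\sigma=\begin{cases}\lambda_\sigma&\sigma\text{ attractive},\\ \min(\lambda_\sigma,\lambda_0/z)&\sigma\text{ repulsive},\end{cases}\qquad
 \tilde D_\sigma=\frac{Q_\sigma}{\mu_\sigma\theta_\sigma(\tilde\lambda_\sigma)} .
\]
For repulsive pairs, the truncation keeps $\tilde\lambda_\sigma$ away from the zero of $\theta_\sigma$. By \eqref{theta} and Lemma \ref{lm3.2}(ii),
\begin{align}
 \tilde D_\sigma&=\frac{4\pi}{\mu_\sigma\ln(\omega_\sigma^2/E^*_\sigma)},\quad E^*_\sigma:=\frac{b_*(W_{\sigma,\eps})}{\mu_\sigma\eps^2}\le2E_{\sigma,\eps}&&(\sigma\text{ attractive}),\label{Datt}\\
 |\tilde D_\sigma|&\le\frac{4\pi}{\mu_\sigma\ln(\lambda_0/\tilde\lambda_\sigma)}&&(\sigma\text{ repulsive}),\label{Drep}
\end{align}
where $\tilde D_\sigma=0$ if $E_\sigma^*=0$. Hence $|\tilde D_\sigma|\le C/\ln z$ with $C$ independent of $z$. By Lemma \ref{lm2.1}, for large $z$, the operator $S\tilde D$ has norm at most $1/2$ with respect to both $\|\cdot\|$ and $\|\cdot\|_t$. Moreover,
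\begin{equation}\label{thetainv}
 |\theta_\sigma(\tilde\lambda_\sigma)|^{-1}\le C\ell .
\end{equation}
For $\tilde\lambda_\sigma\le1$ this follows from \eqref{norm} and $|Q_\sigma|\le C|\theta_\sigma(\tilde\lambda_\sigma)|$. Larger values occur only for attractive pairs, for which $|\theta_\sigma(\lambda_\sigma)|$ is non-decreasing in $\lambda_\sigma$.

For $v\in\HH$ we now set
\begin{equation}\label{y}
 y=(1-S\tilde D)^{-1}Gv,\qquad\xi_\sigma=\theta_\sigma(\tilde\lambda_\sigma)^{-1}y_\sigma,\qquad w_\sigma=\tilde D_\sigma y_\sigma=\frac{Q_\sigma}{\mu_\sigma}\xi_\sigma .
\end{equation}
Then $y=Gv+Sw$, and
\begin{equation}\label{xi}
 \|y\|_t\le C\|v\|,\qquad\|\xi\|_t\le C\ell\|v\|,\qquad\|\xi\|\le C\ell\|Gv\| .
\end{equation}
The spread-out charges and the approximate solution are
\begin{equation}\label{psi}
 j_\sigma=\frac{\varrho_\sigma(r_\sigma/\eps)}{\mu_\sigma\eps^2}\,\xi_\sigma(X_\sigma)=-U_\sigma f_\sigma(r_\sigma/\eps)\xi_\sigma,\qquad
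 \psi=R_0\Big(v+\sum_\sigma j_\sigma\Big).
\end{equation}
Since $|U_\sigma|^{1/2}f_\sigma(r_\sigma/\eps)\xi_\sigma\in\HH$, \eqref{Sob} shows that $j_\sigma\in H^{-1}$ and $\psi\in H^1$. We write $\psi=\tilde Rv+Kv$, where
\begin{equation}\label{K}
 \tilde R=R_0+G^*\tilde D(1-S\tilde D)^{-1}G,\qquad K=\sum_\sigma K_\sigma,\qquad K_\sigma v=R_0j_\sigma-G_\sigma^*w_\sigma .
\end{equation}
The operator $\tilde R$ is self-adjoint, and
\begin{equation}\label{Khat}
 \widehat{K_\sigma v}(k)=\frac{F_\sigma(\eps k_\sigma)-Q_\sigma}{2\pi\mu_\sigma\,\omega^2}\,\hat\xi_\sigma(P_\sigma).
\end{equation}

\begin{lemma}\label{lm4.1}
We have $\|\tilde R-R\|\le C(\delta_\eps+\eps^{2t})$ and, for $\sigma\ne\nu$,
\[
 \|Kv\|\le C\ell(\eps+\eps^{2t})\|Gv\|,\qquad\|R_0K\|+\|GK\|\le C\ell\eps^{2t},\qquad\|K_\sigma^*K_\nu\|\le C\ell^2\eps^{4t}.
\]
\end{lemma}

\begin{proof}
By \eqref{R} and \eqref{K}, $(\tilde R-R)v=G^*(1-DS)^{-1}(\tilde D-D)y$. In view of \eqref{xi}, we have to bound $\omega_\sigma^{-t}|\tilde D_\sigma-D_\sigma|$. If $\sigma\in\JJ$, then Lemma \ref{lm3.2}(i) shows that $\sigma$ is attractive and that $|E_\sigma^*-E_{\sigma,\eps}|\le C\eps^{2t}$. The bound then follows from \eqref{Datt}. If $\sigma\notin\JJ$ is attractive, then $|\tilde D_\sigma|\le C/|\ln E_{\sigma,\eps}|$ by \eqref{Datt}. If it is repulsive, then $|\tilde D_\sigma|\le C/\ell$ for $\omega_\sigma\le\eps^{-1/2}$ by \eqref{Drep}, and $\omega_\sigma^{-t}\le C/\ell$ otherwise.

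The remaining bounds follow from \eqref{Khat}, \eqref{F} and \eqref{xi}. For the first one we use
\[
 \int_{\R^2}\min(1,|\eps k|^{4t})\,(1+k^2)^{-2}\,dk\le C(\eps^2+\eps^{4t}).
\]
For $R_0K_\sigma$ and $G_\sigma K_\sigma$ we use that $\int|k_\sigma|^{4t}\omega^{-8}dk_\sigma$ and $\int|k_\sigma|^{2t}\omega^{-4}dk_\sigma$ are bounded. For $G_\nu K_\sigma$ we use \eqref{schur2} and $\omega^{2t-4}\le\omega^{t-2}$. For $K_\sigma^*K_\nu$ we use \eqref{schur1} and $\omega^{4t-4}\le\omega^{2t-2}$.
\end{proof}

\subsection{The residual}\label{sec4.2}

By \eqref{psi},
\begin{equation}\label{res}
 \eta:=(H_\eps+z)\psi-v=\sum_\sigma U_\sigma e_\sigma,\qquad e_\sigma:=\psi-f_\sigma(r_\sigma/\eps)\xi_\sigma .
\end{equation}
We regard functions on $\R^{2N}$ as functions of $r=r_\sigma$ with values in $\XX_\sigma$.

\begin{lemma}\label{lm4.2}
For $\|v\|=1$ and almost every $r$,
\[
 \|e_\sigma(r)\|\le C\ell\,(\eps+|r|)^t,\qquad\text{and}\qquad
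 |\br{j_\sigma,e_\sigma}-\br{K_\sigma v,v}|\le C\ell^2\eps^{2t}.
\]
\end{lemma}

\begin{proof}
Since $y=Gv+Sw$, we have $e_\sigma=e^{(1)}+e^{(2)}+e^{(3)}$, where
\begin{align*}
 e^{(1)}(r)&=(R_0v)(r)-G_\sigma v,\\
 e^{(2)}(r)&=\sum_{\nu\ne\sigma}\big[(R_0j_\nu)(r)-S_{\sigma\nu}w_\nu\big],\\
 e^{(3)}(r)&=(R_0j_\sigma)(r)-f_\sigma(r/\eps)\xi_\sigma+y_\sigma .
\end{align*}

\emph{First term.} From $|e^{ik_\sigma r}-1|\le2|k_\sigma|^t|r|^t$ and the Cauchy--Schwarz inequality in $k_\sigma$, we get $\|e^{(1)}(r)\|\le C|r|^t$. As $\int j_\sigma\,dr=w_\sigma$,
\[
 \br{j_\sigma,e^{(1)}}=\br{j_\sigma,R_0v}-\br{w_\sigma,G_\sigma v}=\br{K_\sigma v,v}.
\]

\emph{Second term.} For $\zeta\in\XX_\sigma$,
\[
 \br{\zeta,e^{(2)}(r)}=\sum_{\nu\ne\sigma}\frac1{4\pi^2\mu_\nu}\int\frac{e^{ik_\sigma r}F_\nu(\eps k_\nu)-Q_\nu}{\omega^2}\,\overline{\hat\zeta(P_\sigma)}\,\hat\xi_\nu(P_\nu)\,dk .
\]
The integrals converge absolutely by Lemma \ref{lm2.1}. By \eqref{F}, the numerator is bounded by $C(\eps+|r|)^t\omega^t$. So \eqref{schur2} gives $\|e^{(2)}(r)\|\le C(\eps+|r|)^t\|\xi\|_t$. To compute $\br{j_\sigma,e^{(2)}}$, we take $\zeta=\xi_\sigma$ and integrate against $\mu_\sigma^{-1}\eps^{-2}\varrho_\sigma(r/\eps)$. The numerator becomes
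\[
 \mu_\sigma^{-1}\big(F_\sigma(-\eps k_\sigma)F_\nu(\eps k_\nu)-Q_\sigma Q_\nu\big)=O(\eps^{2t}\omega^{2t}).
\]
Hence $|\br{j_\sigma,e^{(2)}}|\le C\eps^{2t}\|\xi\|_t^2$ by \eqref{schur1}.

\emph{Third term.} After a Fourier transform in $X_\sigma$, the function $(R_0j_\sigma)(r)$ becomes $(\Phi_{\lambda_\sigma}*\varrho_\sigma)(r/\eps)\,\hat\xi_\sigma$. By \eqref{Green} and \eqref{zero}, $\Phi_\lambda*\varrho_\sigma=f_\sigma-\theta_\sigma(\lambda)+\chi_\lambda*\varrho_\sigma$. So $e^{(3)}(r)$ is obtained from $\xi_\sigma$ by the multiplier
\[
 (\chi_{\lambda_\sigma}*\varrho_\sigma)(r/\eps)+\theta_\sigma(\tilde\lambda_\sigma)-\theta_\sigma(\lambda_\sigma).
\]
The difference of the last two terms is at most $C(\ln(z\lambda_\sigma/\lambda_0))_+$ in modulus. By \eqref{Green} and \eqref{F}, the multiplier is therefore bounded by $C(\eps\omega_\sigma)^\tau\br{r/\eps}^\tau$ for $\tau=t$ and for $\tau=2t$. The first choice gives $\|e^{(3)}(r)\|\le C(\eps+|r|)^t\|\xi\|_t$. The second one, with \eqref{F}, gives $|\br{j_\sigma,e^{(3)}}|\le C\eps^{2t}\|\xi\|_t^2$.

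The lemma now follows from \eqref{xi}.
\end{proof}

\begin{prop}\label{prop4.3}
Let $R_\eps=(H_\eps+z)^{-1}$. Then $\|R_\eps-\tilde R-K-K^*\|\le C\eps^\beta$.
\end{prop}

\begin{proof}
Let $\|v\|=1$. Expanding $\br{\eta,R_\eps\eta}$, we find
\begin{equation}\label{var}
 \br{v,R_\eps v}=\Rea\br{v,\psi}-\Rea\br{\psi,\eta}+\br{\eta,R_\eps\eta}.
\end{equation}
By Lemma \ref{lm4.2} and the moment bound on $W_{\sigma,\eps}$, we have $\||U_\sigma|^{1/2}e_\sigma\|^2\le C\ell^2\eps^{2t}$. Hence, by \eqref{psi}, \eqref{res} and Lemma \ref{lm4.2},
\[
 \br{\psi,\eta}=\sum_\sigma\big(\br{e_\sigma,U_\sigma e_\sigma}-\br{j_\sigma,e_\sigma}\big)=-\br{Kv,v}+O(\ell^2\eps^{2t}).
\]
For large $z$, \eqref{S} gives $H_\eps+z\ge\eps^\alpha(H_0+1)$. Moreover, $\|U_\sigma\|_{L^q(\R^2)}\le C\eps^{2/q-2}$ for $1<q\le p$. By \eqref{Sob},
\[
 0\le\br{\eta,R_\eps\eta}\le C\eps^{-\alpha}\|\eta\|_{H^{-1}}^2\le C_q\,\ell^2\eps^{2t-\alpha+2/q-2}.
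\]
This is $O(\eps^\beta)$ if $q$ is close to $1$. Inserting $\psi=\tilde Rv+Kv$ in \eqref{var}, we obtain $\br{v,(R_\eps-\tilde R-K-K^*)v}=O(\eps^\beta)$. Since the operator is self-adjoint, this proves the claim.
\end{proof}

\section{Proof of Theorem \ref{theo1}}\label{sec5}

\emph{Step 1: convergence.} For large $z$, Lemma \ref{lm4.1} and Proposition \ref{prop4.3} give \eqref{rate1}. In particular, $H_\eps\to H$ in norm resolvent sense. Since $\|R_\eps\|=(z+\Sigma_\eps)^{-1}$, we also have $\Sigma_\eps\to\Sigma$. For any other $z'>-\Sigma$, with resolvents $R'_\eps$ and $R'$,
\[
 R'_\eps-R'=\big(1+(z-z')R'_\eps\big)(R_\eps-R)\big(1+(z-z')R'\big).
\]
The outer factors and their inverses are uniformly bounded for small $\eps$. So it suffices to prove \eqref{rate1} and \eqref{rate3} for one large $z$.

\medskip\noindent
\emph{Step 2: the ground state energy.} By Lemma \ref{lm4.1}, $\|K\|^2+\|\tilde RK\|\le C\eps^\beta$. Together with Proposition \ref{prop4.3}, this gives
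\[
 (1+K^*/x)(R_\eps-x)(1+K/x)=\tilde R-x+O(\eps^\beta),
\]
uniformly for $x$ near $\|R\|>0$. Let $\Lambda=\sup\spec\tilde R$. If $C'$ is large, the right side is negative for $x=\Lambda+C'\eps^\beta$, and it has positive spectrum for $x=\Lambda-C'\eps^\beta$. As $1+K/x$ is invertible, the same is true of $R_\eps-x$. Hence $|\|R_\eps\|-\Lambda|\le C'\eps^\beta$. Since $|\Lambda-\|R\||\le\|\tilde R-R\|$, Lemma \ref{lm4.1} now gives \eqref{rate2}.

\medskip\noindent
\emph{Step 3: the exact rate.} Under the hypotheses of \eqref{rate3} we take $\beta>1$, so that $t>1/2$. Since $\delta_\eps=0$,
\begin{equation}\label{lead}
 R_\eps-R=K+K^*+o(\eps).
\end{equation}
We write $\asymp$ for two-sided bounds with positive constants. By Lemma \ref{lm3.2}(i), $b_*(W_{\sigma,\eps})\asymp\eps^2$. From $\kappa=QL(b_*)$ and $\kappa^2+Q^2=1$, it follows that $|Q_\sigma|\asymp1/\ell$ and $|\kappa_\sigma|\to1$. As $|Q_\sigma|\le C|g_{\sigma,\eps}|$, we get $g_\eps\ell\ge c$.

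Let $d_\sigma$ be the $L^2(\R^2)$-norm of $(F_\sigma(k)-Q_\sigma)/(2\pi k^2)$. We claim that $d_\sigma\asymp|g_{\sigma,\eps}|$. The upper bound holds because the constants in \eqref{F} are now $O(|g_{\sigma,\eps}|)$. Suppose that $d_\sigma/|g_{\sigma,\eps}|\to0$ along a sequence. By Lemma \ref{lmA} we may assume that $f_\sigma\to f_0$ in $Y$. By Fatou's lemma, the Fourier transform of $V_\sigma f_0\in L^1$ is constant, so $V_\sigma f_0=0$. Then \eqref{zero} gives $f_0=\pm1$. Hence $V_\sigma=0$, which contradicts $E_\sigma>0$.

Next, the map $v\mapsto w_\sigma=\tilde D_\sigma G_\sigma v+\tilde D_\sigma(S\tilde Dy)_\sigma$ has norm $\asymp1$. Indeed, the multipliers \eqref{GG} and \eqref{Datt} are both maximal at $P_\sigma=0$. So the first term has norm $\|\tilde D_\sigma\|(\mu_\sigma/4\pi z)^{1/2}$, and the second one is smaller by a factor $O(1/\ln z)$. By \eqref{y}, the map $v\mapsto\xi_\sigma$ has norm $\asymp\ell$.

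In \eqref{Khat} we now replace $\mu_\sigma\omega^2=k_\sigma^2+\mu_\sigma\omega_\sigma^2$ by $k_\sigma^2$. For $1/2<t<1$,
\[
 \Big\|\frac{|\eps k_\sigma|^{2t}\,\omega_\sigma^2}{k_\sigma^2\,\omega^2}\Big\|_{L^2(dk_\sigma)}=C\eps^{2t}\omega_\sigma^{2t-1}\le C\eps^{2t}\omega_\sigma^t .
\]
Therefore $\|K_\sigma v\|=\eps d_\sigma\|\xi_\sigma\|+O(\ell\eps^{2t})\|v\|$, and so $\|K_\sigma\|\asymp|g_{\sigma,\eps}|\eps\ell$. By Lemma \ref{lm4.1}, $\|K_\sigma^*K_\nu\|=o(\eps^2)$ for $\sigma\neq\nu$. Hence $\|K\|\asymp g_\eps\eps\ell\ge c\eps$. The same lemma gives $\|K^2\|\le C\ell\eps\|GK\|=o(\eps^2)$. From $K^*K=(K+K^*)K-K^2$ we conclude that
\[
 (1-o(1))\|K\|\le\|K+K^*\|\le2\|K\| .
\]
With \eqref{lead}, this proves \eqref{rate3}.\hfill$\square$

\section{Stability, and proofs of Theorems \ref{theo2} and \ref{theo3}}\label{sec6}

Let $\tau=2\eps^\alpha\le1$. Then $(1+\tau)H_\eps=\tau H_0+(H_0+(1+\tau)\sum U_\sigma)$, and hence
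\begin{equation}\label{margin}
 H_\eps\ge\eps^\alpha H_0-\eps^{-2}B\big((1+2\eps^\alpha)\WW_\eps\big).
\end{equation}
Stability thus follows from bounds on $B$ in terms of $b$.

\subsection{A criterion at a single coupling constant}\label{sec6.1}

If $B$ is small but much larger than $b$, then Theorem \ref{theo1} forces $B$ to grow quickly with the coupling constant. Iteration of this fact gives the following criterion.

\begin{prop}\label{prop6.1}
For $M>0$ and $\gamma>1/s$ there are $\tau_0,C>0$ with the following property. If $\WW\in\VV_M^\II$ and $B((1+\tau)\WW)<\tau^\gamma$ for some $\tau\in(0,\tau_0]$, then $B(\WW)\le C\,b(\WW)$.
\end{prop}

\begin{proof}
Fix $\alpha$ with $2/\gamma<\alpha<2s$. We claim that there is $\delta>0$ such that, for all $\WW\in\VV_{2M}^\II$,
\begin{equation}\label{double}
 0<B(\WW)\le\delta,\quad b(\WW)\le\delta B(\WW)\quad\Longrightarrow\quad
 B\big((1+2B(\WW)^{\alpha/2})\WW\big)\ge2B(\WW).
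\end{equation}
If not, take counterexamples $\WW_n$ for $\delta=1/n$, put $\eps_n=B(\WW_n)^{1/2}\to0$, and form the operators \eqref{Heps}. They satisfy \eqref{A} with all $E_\sigma=0$, so $H=H_0$. By \eqref{margin}, they are stable of order $\alpha$. Theorem \ref{theo1} gives $\Sigma_{\eps_n}\to0$, whereas $\Sigma_{\eps_n}=-1$. This proves \eqref{double}.

Now let $\WW$ and $\tau$ be as in the proposition, and suppose that $b(\WW)<\delta B(\WW)$. Then $0<B(\WW)<\tau^\gamma$. Let $B_i=2^iB(\WW)$, and let $n$ be the first index with $B_n\ge\tau^\gamma$. Since $\gamma\alpha/2>1$, for small $\tau_0$ we have
\[
 \prod_{i<n}(1+2B_i^{\alpha/2})\le\exp(C\tau^{\gamma\alpha/2})\le1+\tau\le2 .
\]
We construct $1=g^{(0)}\le\dots\le g^{(n)}$ with
\[
 B(g^{(i)}\WW)=B_i,\qquad b(g^{(i)}\WW)\le\delta B_i,\qquad g^{(i+1)}\le(1+2B_i^{\alpha/2})g^{(i)} .
\]
Given $g^{(i)}$ with $i<n$, \eqref{double} and the continuity of $B$ provide $g^{(i+1)}$ with the first and the third property. The second one follows from Lemma \ref{lm3.2}(iii) with $\lambda=\delta B_i$, because $2B_i^{\alpha/2}\le c_0/\ln^2(\delta B_i)$ for small $\tau_0$. We arrive at $B((1+\tau)\WW)\ge B_n\ge\tau^\gamma$, a contradiction. So the proposition holds with $C=1/\delta$.
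\end{proof}

\subsection{Potentials with a small repulsive part}\label{sec6.2}

The next proof combines a Jastrow factor with the vector field method for many-particle Hardy inequalities, for which see \cite{HHLT}.

\begin{prop}\label{prop6.2}
Let $\delta=\frac1{16N}\sqrt{m_-/m_+}$, $\delta'<\delta$ and $M>0$. For all sufficiently small $\lambda>0$ the following holds. If $\WW\in\VV_M^\II$, $b(\WW)\le\lambda^2$ and $\int(W_\sigma)_+\le\pi\delta'$ for all $\sigma$, then $B(\WW)\le\lambda\sum_\sigma\mu_\sigma^{-1}$.
\end{prop}

\begin{proof}
\emph{Step 1: one pair.} Let $W=W_\sigma$, $\phi=1-(-\Delta+W+\lambda)^{-1}W\in1+H^1$, $\varrho'=-W\phi$, $Q'=\int\varrho'$ and $L=L(\lambda)$. Then $\varrho'\in L^q$ for $1\le q<p$. So $\phi=1+\Phi_\lambda*\varrho'$ is continuous and tends to $1$ at infinity. It solves $(-\Delta+W+\lambda)\phi=\lambda$. Testing with $\phi_-$ gives $\phi\ge0$, and the strong maximum principle gives $\inf\phi>0$.

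We have $\phi=1+LQ'+\Phi*\varrho'+h$ with $\|h\|_Y\le C\lambda^{s/2}\|\phi\|_Y$. By Lemma \ref{lm3.1}, $\|\phi\|_Y\le C(1+L|Q'|)$. The identity $\int\varrho\phi=\int\varrho'f$ now reads
\[
 \theta(\lambda)Q'=Q+\int\varrho h .
\]
By Lemma \ref{lm3.2}(ii), either $b_*\le2\lambda^2$ or $b_*>\lambda_0$. So $|\theta(\lambda)|\ge cL|Q|$, and then $|\theta(\lambda)|\ge c$ by \eqref{norm}. It follows that $|Q'|\le C/L$ and $\|\phi\|_Y\le C$. Since $\lambda\|\Phi_\lambda\|_{L^1}=1$ and $\lambda\|\Phi_\lambda(\cdot-r)-\Phi_\lambda\|_{L^1}\le C\min(1,\sqrt\lambda|r|)$, we obtain
\[
 \lambda\|\phi-1\|_{L^1}\le|Q'|+C\lambda^{s/2}\le\pi(\delta-\delta')
\]
for small $\lambda$. The function $u=\ln\phi$ satisfies
\begin{equation}\label{Ric}
 \Delta u+|\nabla u|^2=W+\lambda(1-1/\phi)\le W+\lambda\min(1,\phi-1).
\end{equation}
For $1<q<p$ we have $\nabla u\in L^1\cap L^{2q}$, and hence $\Delta u\in L^1\cap L^q$. Therefore $\int\Delta u=0$ and $\nabla u=-\nabla\Phi*\Delta u$. With $n=|\Delta u|/2\pi$, this gives
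\begin{equation}\label{n}
 |\nabla u|\le I:=|r|^{-1}*n\in L^2_{\rm loc},\qquad\int n=\frac1\pi\int(\Delta u)_+\le\delta .
\end{equation}

\emph{Step 2: $N$ particles.} We index $u,n,I,r$ by unordered pairs, and we evaluate $u_{ij}$ and $I_{ij}$ at $r_{ij}$. In the following sums the indices $i,j,l$ are distinct. Put
\[
 \Pi=\sum_{i,j,l}I_{ij}I_{il},\qquad \Omega_j=\sum_iI_{ij},\qquad\Xi_j=\sum_{i,l}\min(I_{ij},I_{il})\le N\Omega_j .
\]
The product $I_{i'j}\min(I_{ij},I_{il})$ is at most $I_{i'j}I_{ij}$ if $i'\ne i$, and at most $I_{ij}I_{il}$ if $i'=i$. Hence $\sum_j\Omega_j\Xi_j\le N\Pi$ and $\sum_j\Xi_j^2\le N^2\Pi$. Define
\[
 Z_j=\frac{16m_j}{m_-}\sum_{i,l}\iint\nabla_{x_j}\ln\big(|r_{ij}-r|+|r_{il}-r'|\big)\,n_{ij}(r)\,n_{il}(r')\,dr\,dr' .
\]
By \eqref{n}, $|Z_j|\le16\,\delta\,(m_j/m_-)\,\Xi_j$. In the sense of distributions on $\R^2\times\R^2$,
\[
 (\Delta_x+\Delta_{x'})\ln(|x|+|x'|)=\frac1{|x||x'|}-\frac2{(|x|+|x'|)^2}\ge\frac1{2|x||x'|}.
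\]
After symmetrization in $j$ and $l$, this gives $\sum_jm_j^{-1}\operatorname{div}_jZ_j\ge4\Pi/m_-$.

Let $A_j=\nabla_{x_j}\sum_\sigma u_\sigma-Z_j$. Expanding $\sum_jm_j^{-1}\|(\nabla_{x_j}-A_j)\psi\|^2\ge0$ for $\psi\in C_c^\infty$, we get $H_0\ge-\sum_jm_j^{-1}(\operatorname{div}_jA_j+|A_j|^2)$. The terms with a single pair and no $Z$ are bounded by \eqref{Ric}. The products of two different $\nabla u$ contribute at most $\Pi/m_-$. Altogether,
\[
 H_0+\sum_\sigma\frac{W_\sigma+\lambda}{\mu_\sigma}\ge\frac\Pi{m_-}\Big(4-1-32\,\delta N-256\,\frac{m_+}{m_-}\,\delta^2N^2\Big)\ge0 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs}\label{sec6.3}

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $\WW'_\eps=(1+2\eps^\alpha)\WW_\eps$. By \eqref{A} and Lemma \ref{lm3.2}(iii), $b(\WW'_\eps)=O(\eps^2)$. By \eqref{margin} and Proposition \ref{prop6.1}, it suffices to find $\gamma>1/s$ and arbitrarily small $\tau>0$ such that
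\[
 B\big((1+\tau)\WW'_\eps\big)<\tau^\gamma\qquad\text{for all small }\eps .
\]
In case (b), this follows from \eqref{soft} and the continuity of $B$. In case (a), take any $\gamma>1/s$ and put $\lambda=\tau^{2\gamma}$. If $\tau$ is small, then Lemma \ref{lm3.2}(iii) gives $b((1+\tau)\WW'_\eps)\le\lambda^2$ for small $\eps$. Proposition \ref{prop6.2} then gives $B((1+\tau)\WW'_\eps)\le C\tau^{2\gamma}<\tau^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
The function $g\mapsto b(gV)$ is continuous and non-decreasing, and it is positive exactly for $g>g_0$. So $g_\eps>g_0$ and $g_\eps\to g_0$, and \eqref{A} holds. If $g_0V$ is soft, then (i) follows from Theorems \ref{theo2}(b) and \ref{theo1}.

If $g_0V$ is not soft, then $g_0>0$. Let $\tau_\eps=g_\eps/g_0-1$. Lemma \ref{lm3.2}(iii), with $W=g_0V$ and $\lambda=b(g_\eps V)/3$, shows that $\tau_\eps\ge c|\ln\eps|^{-2}$. Since \eqref{soft} fails for $\gamma=5/(4s)$, we get $B(g_\eps V)\ge c\tau_\eps^\gamma\ge|\ln\eps|^{-3/s}$ for small $\eps$. This is (ii). By the free motion of the center of mass, $\spec H_\eps=[\Sigma_\eps,\infty)$. So, as noted in \cite{GH}, an unbounded $\Sigma_\eps$ excludes norm resolvent convergence to a semibounded operator.

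Finally, $\int V\le0$ implies $g_0=0$, as in \cite{Simon}. Indeed, if $-\Delta+gV\ge0$ with $g>0$, then logarithmic cutoffs give $\|\nabla\ph\|^2+g\int V(1+\ph)^2\ge0$ for all real $\ph\in C_c^\infty$. For $\int V\le0$ this forces $\int V\ph=0$ for all $\ph$, which is impossible. Since the zero potential is soft, (i) holds.
\end{proof}

\subsection{Optimality of the hypotheses}\label{sec6.4}

As just seen, norm resolvent convergence to $H$ requires $H_\eps\ge-C$. The uniform form bound of Section \ref{sec2} gives $H_\eps\ge\frac12H_0-C\eps^{-2}$. Combining the two inequalities with weights $1-2\eps^2$ and $2\eps^2$, we see that stability of order $2$ is necessary.

For the examples, let the masses be equal. Fix a radial $0\le\ph\in C_c^\infty(\R^2)$ with $\Delta\ph(0)<0$, and put
\[
 f=1+a\ph,\qquad V=\Delta f/f,\qquad0<a\le1 .
\]
Since $f$ is a positive zero-energy solution, $b(V)=0$. Since $\int Vf^2=-\|\nabla f\|^2<0$, logarithmic cutoffs of $f$ show that $b(gV)>0$ for $g>1$. Hence $g_0=1$. Moreover, $\int V_+\le Ca$, and $V\le-ca$ on a fixed disc around the origin.

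If $Na$ is small, then Theorem \ref{theo2}(a) applies, and we are in case (i) of Theorem \ref{theo3}. On the other hand, a product trial state localized near the origin gives $B(V/2)\ge caN^2-CN$. So if $Na$ exceeds a certain constant, then $B(V)\ge B(V/2)>0$, and we are in case (ii). This also shows that the order $1/N$ in Theorem \ref{theo2}(a) cannot be improved.

In the latter situation we can choose $g_\eps\in(0,1/2)$ with $B(g_\eps V)=\eps^2$. Then $E_{\sigma,\eps}=0$, so \eqref{A} holds with $H=H_0$. As $\Sigma_\eps=-1$, the family is stable of order $2$, but it does not converge to $H_0$ in norm resolvent sense.

\appendix
\section{Logarithmic potentials}

\begin{lemma}\label{lmA}
There is $q\in(1,p)$ such that, for all $W\in\VV_M$ and $\|f\|_Y\le1$, the function $\varrho=-Wf$ and its integral $Q$ satisfy
\begin{gather}
 \|\br r^s\varrho\|_{L^1}+\|\br r^{s/2}\varrho\|_{L^q}\le C,\qquad\|\chi_\lambda*\varrho\|_Y\le C\lambda^{s/2},\label{A1}\\
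 |\Phi*\varrho|\le C\ln(2+|r|),\qquad|(\Phi*\varrho)(r)-Q\Phi(r)|\le C|r|^{-s/2}\quad(|r|\ge2).\label{A2}
\end{gather}
The functions $\Phi*\varrho$ belong to $H^1_{\rm loc}$ and form a precompact subset of $Y$.
\end{lemma}

\begin{proof}
Write $q=(1-\vartheta)+\vartheta p$. H\"older's inequality gives
\[
 \int\br r^{3sq/2}|W|^q\le\Big(\int\br r^{3sq/(2-2\vartheta)}|W|\Big)^{1-\vartheta}\Big(\int|W|^p\Big)^\vartheta\le C
\]
for small $\vartheta>0$. This proves the first bound in \eqref{A1}. The second one follows from it and from \eqref{Green} with $\tau=s$.

For $|r|\ge2$, we split $\int(\Phi(r-r')-\Phi(r))\varrho(r')\,dr'$ into two parts. If $|r'|\le|r|/2$, the difference is at most $C(|r'|/|r|)^s$ in modulus. Otherwise it is at most $C\ln(2+|r'|)+\Phi_+(r-r')$. Since $\Phi_+\in L^{q/(q-1)}$, the second bound in \eqref{A2} follows from \eqref{A1}. For $|r|\le2$, \eqref{A1} shows directly that $\Phi*\varrho$ is bounded. This gives the first bound in \eqref{A2}.

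By elliptic regularity, the functions $\Phi*\varrho$ are bounded in $W^{2,q}_{\rm loc}$. So they belong to $H^1_{\rm loc}$ and are locally equicontinuous. Precompactness in $Y$ follows from \eqref{A2} and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.
\bibitem{BHS} G.~Br\"aunlich, C.~Hainzl, R.~Seiringer, On contact interactions as limits of short-range potentials, \emph{Methods Funct. Anal. Topology} 19 (2013), 364--375.
\bibitem{Chen} Y.-T.~Chen, The critical 2D delta-Bose gas as mixed-order asymptotics of planar Brownian motion, arXiv:2105.05154.
\bibitem{DFT} G.~Dell'Antonio, R.~Figari, A.~Teta, Hamiltonians for systems of $N$ particles interacting through point interactions, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 60 (1994), 253--290.
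\bibitem{DR} J.~Dimock, S.~G.~Rajeev, Multi-particle Schr\"odinger operators with point interactions in the plane, \emph{J. Phys. A} 37 (2004), 9157.
\bibitem{DHP} H.~Drillick, J.~Hou, S.~Parekh, A universality result for the critical 2d stochastic heat flow, arXiv:2609.15832.
\bibitem{FS} R.~L.~Frank, R.~Seiringer, Large particle number asymptotics for point-interacting bosons in the plane, arXiv:2611.06669.
\bibitem{GH} M.~Griesemer, M.~Hofacker, From short-range to contact interactions in two-dimensional many-body quantum systems, \emph{Ann. Henri Poincar\'e} 23 (2022), 2769--2818; arXiv:2103.06834.
\bibitem{GHL} M.~Griesemer, M.~Hofacker, U.~Linden, From short-range to contact interactions in the 1d Bose gas, \emph{Math. Phys. Anal. Geom.} 23 (2020); arXiv:1908.05705.
\bibitem{GQT} Y.~Gu, J.~Quastel, L.-C.~Tsai, Moments of the 2D SHE at criticality, \emph{Probab. Math. Phys.} 2 (2021), 179--219.
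\bibitem{Hof} M.~Hofacker, \emph{From Short-Range to Contact Interactions in Many-Body Quantum Systems}, Dissertation, Universit\"at Stuttgart, 2022.
\bibitem{HHLT} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, A.~Laptev, J.~Tidblom, Many-particle Hardy inequalities, \emph{J. London Math. Soc.} 77 (2008), 99--114.
\bibitem{KS} M.~Klaus, B.~Simon, Coupling constant thresholds in nonrelativistic quantum mechanics I, \emph{Ann. Phys.} 130 (1980), 251--281.
\bibitem{LW} X.-M.~Li, T.-C.~Wang, Near-optimal bounds for the critical 2d SHF and the delta-Bose gas, arXiv:2611.03191.
\bibitem{NFJ} E.~Nielsen, D.~V.~Fedorov, A.~S.~Jensen, Three-body halos in two dimensions, arXiv:quant-ph/9708025.
\bibitem{Simon} B.~Simon, The bound state of weakly coupled Schr\"odinger operators in one and two dimensions, \emph{Ann. Phys.} 97 (1976), 279--288.
\bibitem{ST} S.~Surendranath, L.-C.~Tsai, Two dimensional delta Bose gas in a weighted space, arXiv:2410.16550.
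\end{thebibliography}

\end{document}
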